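# A short counting proof of the spectral gap theorem for Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman, Kahle and Paquette proved that for $p\ge(\frac12+\delta)\log n/n$, all nonzero eigenvalues of the normalized Laplacian of the giant component of $G(n,p)$ are $1+O(1/\sqrt{np})$, with an explicit failure probability. We give a short proof from first principles, with one error term removed. After random phases are attached to the edges, each closed walk that contributes to the trace is encoded by a set of cuts and one perfect matching. This count replaces the Kahn–Szemerédi argument and its later Gaussian substitutes.

## 1. Introduction

For a graph, let $A$ be its adjacency matrix and $D$ its diagonal matrix of degrees. For a connected graph $H$ with at least two vertices, let $1=\mu_1>\mu_2\ge\dots\ge\mu_{|H|}\ge-1$ be the eigenvalues of $M_H=D^{-1/2}AD^{-1/2}$. The normalized Laplacian of $H$ is $I-M_H$. Put
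$$\lambda(H)=\max_{i\ge2}|\mu_i|,$$
and put $\lambda(H)=0$ if $H$ is a single vertex.

Throughout, $G\sim G(n,p)$, $d=(n-1)p$, and $\tilde G$ is a largest component of $G$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\mathbf 1$ for the all-ones vector, and $J=\mathbf 1\mathbf 1^{\mathsf T}$.

The main theorem of Hoffman, Kahle and Paquette [HKP, Theorem 1.1] is the following. If $\delta,\varepsilon>0$ and $p\ge(\frac12+\delta)\log n/n$, then $\lambda(\tilde G)<C/\sqrt d$ with probability at least
$$1-Cne^{-(2-\varepsilon)d}-Ce^{-d^{1/4}\log n},\qquad C=C(\delta,\varepsilon).$$
We prove it in a slightly stronger form.

**Theorem 1.** *For every $\varepsilon>0$ there is $C=C(\varepsilon)$ such that, for all $n\ge2$ and $0<p\le1$,*
$$\mathbb P\left(\lambda(\tilde G)\ge \frac{C}{\sqrt d}\right)\le Cne^{-(2-\varepsilon)d}.$$

### Previous proofs

Coja-Oghlan [CO] proved $\lambda(G)=O(d^{-1/2})$ when $d$ exceeds a large constant times $\log n$. The constant $\frac12$, which is optimal, is due to [HKP]. Their proof has two parts.

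The first part is an $O(\sqrt d)$ bound on the nontrivial part of $A$. Following Feige and Ofek [FO], it uses the Kahn–Szemerédi method [FKS]. This requires a net, a split into light and heavy pairs, a discrepancy estimate, and a dyadic summation with six cases.

There are other routes to such a bound. The classical walk counts of Füredi and Komlós [FK] and Vu [Vu] need $d$ to exceed a higher power of $\log n$. Seginer's theorem [Seg] and the nonbacktracking method of [BBK] reach $d\asymp\log n$ through more elaborate counts. Lucca and Pesenti [LP] recently gave a systematic alternative to the Kahn–Szemerédi case analysis, aimed at sparse tensors.

The simplest route I know in the literature is that of Bandeira and van Handel [BvH]. They compare trace moments, shape by shape, with those of a smaller Gaussian matrix. They then bound that matrix by Slepian's lemma and Gaussian concentration.

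The second part of [HKP] passes from $A$ to $M_{\tilde G}$. It uses the fact that vertices of low degree are far apart. It also needs bounds on the maximum degree, on the number of low-degree vertices and on the variance of the degrees, together with a "parallel eigenspaces" estimate.

### What is new

The contribution is the proof, which simplifies both parts.

1. The bound $\|A-\mathbb EA\|=O(\sqrt d)$, with the tail probability we need, comes from one injection (Lemma 2). It uses no net, case analysis, comparison matrix, Gaussian process or concentration of measure. The bound itself is known up to constants [BvH].
2. The passage to $M_{\tilde G}$ is one inequality between quadratic forms (Lemma 3). None of the four additional estimates listed above is needed.

The proof of Theorem 1 is all in Section 2. Its only tools are the inequalities of Jensen, Markov and AM–GM, and the Courant–Fischer theorem. Section 3 gives short proofs of the other two spectral theorems in the introduction of [HKP].

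Several ideas are borrowed. The separation of low-degree vertices, and its use to control the edges that meet them, come from [HKP]. Symmetrization, the passage from random signs to random phases, and the subtraction of a positive rank-one matrix are standard. Recording a walk by its successive exits from each vertex is the idea behind the BEST theorem. Lass [La] and Bernardi [Be] used it to prove the Harer–Zagier formula, and our encoding is a crude form of theirs. The BEST theorem also appears in Han's work on the spectral radius of random matrices [Ha]. I am not aware of an earlier use of this encoding to bound the spectrum of $G(n,p)$.

## 2. Proof of Theorem 1

### The centered adjacency matrix

**Lemma 2.** *Let $A$ be the adjacency matrix of $G$. For every integer $k\ge1$,*
$$\mathbb E\|A-\mathbb EA\|^{2k}\le ne^{2d}(\pi^2k)^k .$$

*Proof.* **Random phases.** Let $A'$ be an independent copy of $A$. Let $\theta_{uv}$, for $u<v$, be uniform on $[-\pi/2,\pi/2]$, independent of each other and of $A,A'$. Put $\theta_{vu}=-\theta_{uv}$. Define a Hermitian matrix $Z$ with zero diagonal by
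$$Z_{uv}=(A_{uv}-A'_{uv})e^{i\theta_{uv}}.$$
Since $\mathbb Ee^{i\theta_{uv}}=2/\pi$, we have $A-\mathbb EA=\frac\pi2\,\mathbb E[Z\mid A]$. By Jensen's inequality,
$$\mathbb E\|A-\mathbb EA\|^{2k}\le(\pi/2)^{2k}\,\mathbb E\|Z\|^{2k}\le(\pi/2)^{2k}\,\mathbb E\operatorname{tr}Z^{2k}.\tag{1}$$

The entries of $Z$ above the diagonal are independent. Each is nonzero with probability $q=2p(1-p)$. When nonzero it is uniform on the whole unit circle, because $A_{uv}-A'_{uv}$ is then a fair sign. So for nonnegative integers $a,b$, not both zero, $\mathbb E[Z_{uv}^aZ_{vu}^b]$ equals $q$ if $a=b$ and $0$ otherwise.

Call a closed walk in $K_n$ *balanced* if it crosses every edge equally often in the two directions. Expanding the trace gives
$$\mathbb E\operatorname{tr}Z^{2k}=\sum_w q^{m(w)},\tag{2}$$
where $w=(w_0,\dots,w_{2k}=w_0)$ runs over the balanced walks of length $2k$, and $m(w)$ is the number of distinct undirected edges of $w$.

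**Counting.** Fix a vertex $r$ and a set $S\subseteq[n]\setminus\{r\}$. We claim that at most $(4k)^k$ of these walks start at $r$ and have vertex set $S\cup\{r\}$.

Given such a walk, list its $2k$ steps in increasing order of departure vertex, breaking ties by time. The list consists of one nonempty block for each vertex of $S\cup\{r\}$. Record only:

* the positions of the cuts between blocks;
* a perfect matching of the $2k$ positions that pairs each step $u\to v$ with a step $v\to u$. Such a matching exists because the walk is balanced.

This record determines the walk. The cuts give the departure vertex of the step in each position. Its arrival vertex is the departure vertex of its partner. So for all $u$ and $j$ we know where the $j$-th departure from $u$ leads, and we can replay the walk from $r$.

There are at most $2^{2k}$ sets of cuts. The number of matchings is $1\cdot3\cdots(2k-1)$, which is at most $k^k$ by AM–GM. This proves the claim.

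**Summing.** A walk with vertex set $S\cup\{r\}$ has at least $|S|$ distinct edges. Hence (2) gives
$$\mathbb E\operatorname{tr}Z^{2k}\le(4k)^k\sum_{r}\ \sum_{S\subseteq[n]\setminus\{r\}}q^{|S|}=(4k)^k\,n(1+q)^{n-1}\le(4k)^k\,ne^{2d}.$$
Insert this in (1). ∎

For example, with $a<b<c$, the walk $a\to b\to c\to a\to c\to b\to a$ has the list $(ab,ac\mid bc,ba\mid ca,cb)$. Its record consists of cuts after positions 2 and 4 and the matching $\{1,4\},\{2,5\},\{3,6\}$.

By Lemma 2 and Markov's inequality,
$$\mathbb P\left(\|A-\mathbb EA\|\ge\pi\sqrt{ek}\right)\le ne^{2d-k}.\tag{3}$$
For $d\ge1$, take $k=\lceil4d\rceil\le5d$. Since $\pi\sqrt{5e}<12$ and $\|\mathbb EA-pJ\|=p\le\sqrt d$, we obtain
$$\mathbb P\left(\|A-pJ\|\ge13\sqrt d\right)\le ne^{-2d}.\tag{4}$$

### Normalizing by the degrees

Given $t>0$, call a vertex *low* if its degree is less than $t$. Call a graph *$t$-separated* if no two distinct low vertices are adjacent or have a common neighbor.

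**Lemma 3.** *Let $A$ be the adjacency matrix of a $t$-separated graph on $[n]$, and let $p\ge0$. Then every component $H$ of the graph satisfies*
$$\lambda(H)\le\gamma:=\frac{\|A-pJ\|}{t}+\frac1{\sqrt t}.$$

*Proof.* Given $x\in\mathbb R^n$, obtain $y$ from $x$ by setting the low coordinates to zero. Then
$$\sum_{u\text{ low}}\deg(u)\,x_u^2+t\|y\|^2\le x^{\mathsf T}Dx.\tag{5}$$
No edge joins two low vertices, so
$$x^{\mathsf T}Ax-y^{\mathsf T}Ay=\sum_{u\text{ low}}\ \sum_{v\sim u}2x_uy_v .$$
No two low vertices share a neighbor, so each $v$ occurs at most once in this double sum. The inequality $2|x_uy_v|\le(x_u^2+ty_v^2)/\sqrt t$ and (5) therefore give
$$|x^{\mathsf T}Ax-y^{\mathsf T}Ay|\le \frac{x^{\mathsf T}Dx}{\sqrt t}.$$
Again by (5),
$$|y^{\mathsf T}Ay-p(\mathbf 1^{\mathsf T}y)^2|\le\|A-pJ\|\,\|y\|^2\le\frac{\|A-pJ\|}{t}\,x^{\mathsf T}Dx.$$
Adding the two bounds,
$$|x^{\mathsf T}Ax-p(\mathbf 1^{\mathsf T}y)^2|\le\gamma\,x^{\mathsf T}Dx.\tag{6}$$

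We may assume $|H|\ge2$. For nonzero $x$ supported on $H$, the ratio $x^{\mathsf T}Ax/x^{\mathsf T}Dx$ is the Rayleigh quotient of $M_H$ at $D^{1/2}x$. By (6), it is always at least $-\gamma$. It is at most $\gamma$ on the subspace $\{x:\mathbf 1^{\mathsf T}y=0\}$, which has codimension at most one. The Courant–Fischer theorem gives $\mu_{|H|}\ge-\gamma$ and $\mu_2\le\gamma$. ∎

### Low vertices are far apart

Put $h(\eta)=\eta\log(e/\eta)$, and note that $h(\eta)\to0$ as $\eta\to0$.

**Lemma 4.** *If $d\ge1$ and $0<\eta<1$, then*
$$\mathbb P(G\text{ is not }\eta d\text{-separated})\le e^4nd^2e^{-2(1-h(\eta))d}.$$

*Proof.* If $G$ is not $\eta d$-separated, it contains a path with one or two edges whose two ends are low.

Fix a path $Q$ in $K_n$ with one or two edges. Let $X$ be the number of edges of $G$ that join an end of $Q$ to a vertex outside $Q$. Then $X$ is independent of the event $Q\subseteq G$, and it is binomial with mean at least $2(n-3)p\ge2d-4$. If both ends of $Q$ are low, then $X\le2\eta d$. By Markov's inequality,
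$$\mathbb P(X\le2\eta d)\le\eta^{-2\eta d}\,\mathbb E\eta^X\le\eta^{-2\eta d}e^{-(1-\eta)\mathbb EX}\le e^4e^{-2(1-h(\eta))d}.$$
Now take a union bound over $Q$, using
$$\sum_Q\mathbb P(Q\subseteq G)=\binom n2\left(p+(n-2)p^2\right)\le\frac{nd(1+d)}2\le nd^2.\qquad∎$$

### Conclusion

Choose $\eta\in(0,1)$ with $h(\eta)\le\varepsilon/4$, and let
$$C=\max\{14/\eta,\ 1+8e^4/\varepsilon^2\}.$$
If $d<1$, then $\lambda(\tilde G)\le1<C/\sqrt d$ always. So assume $d\ge1$.

By (4) and Lemma 4, $G$ is $\eta d$-separated and satisfies $\|A-pJ\|<13\sqrt d$, except on an event of probability at most
$$ne^{-2d}+e^4nd^2e^{-(2-\varepsilon/2)d}\le Cne^{-(2-\varepsilon)d}.$$
Here we used $d^2e^{-\varepsilon d/2}\le8/\varepsilon^2$. Outside this event, Lemma 3 with $t=\eta d$ gives
$$\lambda(\tilde G)<\frac{13}{\eta\sqrt d}+\frac1{\sqrt{\eta d}}\le\frac{C}{\sqrt d}.$$
This proves Theorem 1. ∎

**Remark.** The proof used no information about the components of $G$, and in fact it determines them. Suppose $C/\sqrt d\le1$ and we are outside the exceptional event. Then $G$ has an edge, since $\|pJ\|\ge d>13\sqrt d$. Applying (6) to vectors supported on all the non-isolated vertices shows that $1$ is a simple eigenvalue of their normalized adjacency matrix. So $G$ consists of $\tilde G$ and isolated vertices.

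## 3. Two complements

This section is not needed for Theorem 1. We write w.h.p. for "with probability tending to 1 as $n\to\infty$".

### The constant 1/2 is optimal

Theorem 1.2 of [HKP] states that $\lambda(\tilde G)\ge\frac12$ w.h.p. when $\sqrt{\log n}\ll np\le\frac12\log n$. Like them, we find adjacent vertices of small degree by the second moment method. Exposing part of the giant component first shortens the argument and widens the range.

**Theorem 5.** *If $np\to\infty$ and $np\le\frac12\log n$, then w.h.p. $\lambda(\tilde G)\ge1/\sqrt2$.*

*Proof.* Fix a set $U$ of $\lfloor n/4\rfloor$ vertices, and let $V$ be its complement. Suppose every component of $G[V]$ has at most $n/2$ vertices. Taking components in decreasing order of size, we find a union $B$ of components with $n/4\le|B|\le n/2$. Then $|V\setminus B|\ge n/4$, and no edge joins $B$ to $V\setminus B$. The probability that such a set $B$ exists is at most $2^ne^{-pn^2/16}=o(1)$.

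So we may condition on $G[V]$ and assume it has a component $K$ with $|K|>n/2$. Necessarily $K\subseteq\tilde G$.

Let $N$ count the ordered pairs $(u,v)$ of distinct vertices of $U$ such that $v$ is the only neighbor of $u$, and $v$ has exactly one other neighbor, which lies in $K$. Each pair is counted with probability $\rho=|K|p^2(1-p)^{2n-5}$. Hence
$$\mathbb EN=\Theta\left(n(np)^2e^{-2np}\right)\to\infty.$$
Two different pairs that share a vertex cannot both be counted. Two disjoint pairs are both counted with probability $\rho^2(1-p)^{-4}$. Thus
$$\mathbb EN^2\le\mathbb EN+(1-p)^{-4}(\mathbb EN)^2=(1+o(1))(\mathbb EN)^2,$$
and $N>0$ w.h.p. by Chebyshev's inequality.

A counted pair $(u,v)$ is an edge of $\tilde G$ whose ends have degrees 1 and 2. Consider the vector equal to $1$ at $u$, $-1$ at $v$ and $0$ elsewhere. Its Rayleigh quotient for $M_{\tilde G}$ is $-1/\sqrt2$. ∎

### The gap at the connection time

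**Theorem 6** ([HKP, Theorem 1.3]). *Add the edges of $K_n$ one at a time in uniformly random order. There is an absolute constant $C$ such that w.h.p. the first connected graph in this process has $\lambda\le C/\sqrt{\log n}$.*

*Proof.* Give the edges independent uniform labels in $[0,1]$, and let $G_p$ consist of the edges with label at most $p$. Put $p_0=\frac34\log n/n$, $p_1=2p_0$ and $d_i=(n-1)p_i$. The Erdős–Rényi theorem [ER] says that $G(n,c\log n/n)$ is w.h.p. disconnected for fixed $c<1$ and connected for fixed $c>1$. So it suffices to bound $\lambda(\tilde G_p)$ for all $p\in[p_0,p_1]$ at once.

Fix $\eta\in(0,1)$ with $h(\eta)\le1/6$, and put $t=\eta d_0$. If one of these graphs is not $t$-separated, then $G_{p_1}$ contains a path with one or two edges whose ends are low in $G_{p_0}$. Repeat the proof of Lemma 4, with the event $Q\subseteq G_{p_1}$ and with $X$ counted in $G_{p_0}$. It bounds the probability of such a path by $e^4nd_1^2e^{-5d_0/3}=o(1)$.

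Divide $[p_0,p_1]$ into $n^4$ equal intervals. The probability that some interval contains two labels is at most $n^4\cdot n^4\cdot(p_0/n^4)^2=o(1)$. So w.h.p. each of our graphs equals $G_s$ for one of the $n^4+1$ endpoints $s$.

Apply (3) at each endpoint with $k=\lceil9\log n\rceil$. Each application fails with probability at most $ne^{2d_1-k}\le n^{-5}$. Hence w.h.p. $\|A(G_s)-sJ\|=O(\sqrt{\log n})$ at all the endpoints. Since $t=\Theta(\log n)$, Lemma 3 completes the proof. ∎

## References

[BvH] A. S. Bandeira and R. van Handel, Sharp nonasymptotic bounds on the norm of random matrices with independent entries, *Ann. Probab.* 44 (2016), 2479–2506.

[BBK] F. Benaych-Georges, C. Bordenave and A. Knowles, Spectral radii of sparse random matrices, *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020), 2141–2161.

[Be] O. Bernardi, An analogue of the Harer–Zagier formula for unicellular maps on general surfaces, arXiv:1011.2311.

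[CO] A. Coja-Oghlan, On the Laplacian eigenvalues of $G_{n,p}$, *Combin. Probab. Comput.* 16 (2007), 923–946.

[ER] P. Erdős and A. Rényi, On random graphs I, *Publ. Math. Debrecen* 6 (1959), 290–297.

[FO] U. Feige and E. Ofek, Spectral techniques applied to sparse random graphs, *Random Structures Algorithms* 27 (2005), 251–275.

[FKS] J. Friedman, J. Kahn and E. Szemerédi, On the second eigenvalue in random regular graphs, *Proc. 21st STOC* (1989), 587–598.

[FK] Z. Füredi and J. Komlós, The eigenvalues of random symmetric matrices, *Combinatorica* 1 (1981), 233–241.

[Ha] Y. Han, Spectral radius concentration for inhomogeneous random matrices with independent entries, arXiv:2501.01079.

[HKP] C. Hoffman, M. Kahle and E. Paquette, Spectral gaps of random graphs and applications, arXiv:1201.0425.

[La] B. Lass, Démonstration combinatoire de la formule de Harer–Zagier, *C. R. Acad. Sci. Paris Sér. I* 333 (2001), 155–160.

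[LP] K. Lucca and L. Pesenti, Norm bounds for sparse random tensors and spectral gap of random hypergraphs, arXiv:2607.07308.

[Seg] Y. Seginer, The expected norm of random matrices, *Combin. Probab. Comput.* 9 (2000), 149–166.

[Vu] V. H. Vu, Spectral norm of random matrices, *Combinatorica* 27 (2007), 721–736.
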